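\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Attractor Mechanism for Rotating Black Holes]
{The Attractor Mechanism for Rotating Black Holes and Singular Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the attractor mechanism for rotating extremal black holes in 4-dimensional theories of gravity, scalars and abelian gauge fields whose axisymmetric reduction has a nonpositively curved target. For any angular momentum, charges and asymptotic scalar values, there is a unique asymptotically flat extremal solution. Its horizon area is independent of the asymptotic scalars, and is given by the infimum of a sum of two Busemann functions. The fields have a near horizon limit exactly when the infimum is attained. Otherwise the area vanishes or the scalars diverge. For Einstein-Maxwell-dilaton theory with coupling $0<\gamma^2<3$, where no charged rotating black hole is known in closed form, we decide which alternative holds for every set of charges. In particular, an arbitrarily small electric charge on an extreme Kerr black hole makes the dilaton unbounded at the horizon, while the area remains $8\pi|J|$.
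\end{abstract}

\maketitle

\section{Introduction}

An extremal black hole is expected to forget the values that its scalar fields take at infinity: its entropy should be a function of the conserved charges alone. This attractor mechanism was discovered by Ferrara-Kallosh-Strominger \cite{FKS} for supersymmetric solutions, and was extended to other spherically symmetric solutions in \cite{FGK,GIJT}, where it is a statement about ordinary differential equations. The rotating version was formulated by Astefanesei-Goldstein-Jena-Sen-Trivedi \cite{AGJST}. They assumed a near horizon geometry with an $AdS_2$ symmetry, later derived for smooth horizons by Kunduri-Lucietti-Reall \cite{KLR}, and showed that its entropy is a critical value of a functional depending only on the charges. Such an analysis takes place on the horizon. It leaves open whether a black hole with given charges and asymptotic scalars exists, and whether it approaches a near horizon geometry at all.

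Answers have been available when the theory reduces to a symmetric space sigma model \cite{BMG} and the solutions can be written down, as in \cite{Ra,CC}. The simplest theory outside this class is Einstein-Maxwell-dilaton gravity with a general coupling $\gamma$. The search for its rotating black holes goes back to Horne-Horowitz \cite{HH}, and closed forms are known only for $\gamma^2=0,3$. Yazadjiev proved uniqueness for nondegenerate horizons \cite{Y1} and an area inequality \cite{Y2} when $\gamma^2\le3$. Extremal solutions have been studied numerically \cite{HRS,BHRSU}, see also \cite{dS}. In particular, Herdeiro, Radu and dos Santos Costa Filho \cite{HRS} report that the purely electric ones have regular curvature invariants but singular tidal forces. To our knowledge, there has been no theorem on the existence or the horizon behavior of these rotating solutions.

The purpose of this paper is to settle both questions for every theory whose reduced target is nonpositively curved. Our starting point is the work of Han-Khuri-Weinstein-Xiong \cite{HKWX1} in vacuum, which has since been applied to black hole uniqueness \cite{HKWX2,HKWX3}. They view a degenerate horizon as an isolated singular point of a harmonic map, study the map on a half cylinder with the help of the curvature of the target, and derive the near horizon limit from convergence to a tangent map that is a geodesic. Their theorem assumes that the map stays at bounded distance from such a geodesic. With scalar fields the geodesic need not exist, and we have to work without that assumption.

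\section{Background and Statement of Results}

Consider a scalar field $\vp$ with values in a Riemannian manifold $(\cS,h_{\cS})$, and $n$ abelian gauge fields, with Lagrangian
\[
R-2|d\vp|^2-\mu_{IJ}(\vp)F^I\cdot F^J-\nu_{IJ}(\vp)F^I\cdot *F^J,
\]
where $\mu$ is positive definite. Let $(\rho,z,\phi)$ be cylindrical coordinates on $\R^3$, with $\rho=r\sin\theta$ and $z=r\cos\theta$. Let $\Gamma$ be the $z$-axis and $\Gamma_\pm=\Gamma\cap\{\pm z>0\}$. We look for metrics in Weyl-Papapetrou form
\begin{equation}\label{metric}
\mathbf g=-e^{2U}d\tau^2+\rho^2e^{-2U}(d\phi+w\,d\tau)^2+e^{-2U+2\alpha}(d\rho^2+dz^2),\qquad U=u+\ln\rho .
\end{equation}
By the standard reduction \cite{BMG,Y1}, solutions correspond to axisymmetric harmonic maps $\Phi=(u,\vp,\zeta,v)$ from $\R^3\setminus\Gamma$ into $\cN=\R\times\cS\times\R^{2n}\times\R$, with metric
\begin{equation}\label{target}
h=du^2+h_{\cS}+e^{2u}M_\vp(d\zeta,d\zeta)+e^{4u}\big(dv+\Omega(\zeta,d\zeta)\big)^2 .
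\end{equation}
Here $\zeta$ collects the electric and magnetic potentials, $v$ is the twist potential, $\Omega$ is the standard symplectic matrix, and $M_\vp$ is the positive definite symplectic matrix built from $\mu$ and $\nu$. With $Dv=\nabla v+\Omega(\zeta,\nabla\zeta)$, and with $\Delta$ also denoting the tension field of a map, the equations are
\begin{equation}\label{HM}
\begin{aligned}
&\Delta u=e^{2u}M(\nabla\zeta,\nabla\zeta)+2e^{4u}|Dv|^2,
&&\Delta\vp=\tfrac12e^{2u}(\operatorname{grad}M)(\nabla\zeta,\nabla\zeta),\\
&\operatorname{div}(e^{2u}M\nabla\zeta)=2e^{4u}\,\Omega\,(Dv\cdot\nabla\zeta),
&&\operatorname{div}(e^{4u}Dv)=0 .
\end{aligned}
\end{equation}
The remaining metric coefficients are found from
\begin{equation}\label{quad}
\begin{aligned}
w_\rho&=2\rho e^{4u}(Dv)_z,&\quad \alpha_\rho&=\rho\big(|\Phi_\rho|^2-|\Phi_z|^2\big)+2u_\rho+\rho^{-1},\\
w_z&=-2\rho e^{4u}(Dv)_\rho,&\quad \alpha_z&=2\rho\la\Phi_\rho,\Phi_z\ra+2u_z .
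\end{aligned}
\end{equation}
Up to orientation conventions, the field strengths and their duals are
\begin{equation}\label{field}
\mathbf F=d\zeta\wedge(d\phi+w\,d\tau)+\rho e^{2u}\,\Omega M(*d\zeta)\wedge d\tau,
\end{equation}
where $*$ is taken in the $(\rho,z)$-plane. We assume throughout that
\begin{equation}\tag{H}\label{H}
(\cN,h)\text{ is complete, simply connected, and of nonpositive sectional curvature.}
\end{equation}
This holds for the symmetric space models of \cite{BMG}, which include $N=8$ supergravity, and for Einstein-Maxwell-dilaton theory with $\gamma^2\le 3$ by \cite{Y1}. Some restriction is to be expected, since in general theories even static solutions can have several basins of attraction \cite{Gi}.

The metric $h$ is invariant under the \emph{translations} and \emph{dilations}
\[
(\zeta,v)\mapsto\big(\zeta-\zeta_0,\,v-v_0+\Omega(\zeta_0,\zeta)\big),\qquad
(u,\zeta,v)\mapsto(u+\ln c,\,\zeta/c,\,v/c^2).
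\]
The submanifold $\{\zeta=0\}$ is the fixed set of an isometry, and $\{\zeta=0,v=0\}\cong\R\times\cS$ is the fixed set of a reflection in it. These submanifolds and their translates are therefore totally geodesic. In particular $\cS$ is a Hadamard manifold, which we identify with a Euclidean space by normal coordinates.

The charge vector $q\in\R^{2n}$ and the total angular momentum $J$ enter through the values $(\zeta,v)=n_\pm:=\pm(q,2J)$ on $\Gamma_\pm$. Call $\Phi$ \emph{regular} if, after $n_\pm$ has been translated to the origin, the \emph{regular variables}
\[
U,\qquad \vp,\qquad \hat\zeta=\rho^{-2}\zeta,\qquad \hat v=\rho^{-4}v
\]
extend smoothly across $\Gamma_\pm$. Given $\vp_\infty\in\cS$, define a model map
\[
\Phi_0=\big(u_0,\ \vp_\infty,\ \eta(\theta)q,\ 2\eta(\theta)J\big).
\]
Here $\eta$ is smooth and equals $1$ near $\theta=0$ and $-1$ near $\theta=\pi$. The function $u_0+\ln\rho$ is smooth and radial for $r>0$, equals $\ln r$ for $r\le1$, and vanishes for $r\geq2$. An \emph{extremal solution} with data $(q,J,\vp_\infty)$ is a regular axisymmetric harmonic map such that, uniformly in $\theta$,
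\begin{equation}\label{class}
d(\Phi,\Phi_0)\to0\ \text{ as }r\to\infty,\qquad r\,d(\Phi,\Phi_0)\to0\ \text{ as }r\to0 .
\end{equation}
The horizon is represented by the origin. The second condition is much weaker than the boundedness assumed in \cite{HKWX1}.

\begin{thm}\label{thm1}
Assume \eqref{H}. For every $(q,J,\vp_\infty)$ there is a unique extremal solution. The associated fields $(\mathbf g,\vp,\mathbf F)$ are smooth on $\R\times(\R^3\setminus\{0\})$, with no conical singularity. They are asymptotically flat: for every $\beta<1$, the deviation of $\mathbf g$ from the Minkowski metric and $\vp-\vp_\infty$ are $O(r^{-\beta})$, and $\mathbf F=O(r^{-1-\beta})$, with corresponding decay of all derivatives.
\end{thm}

To describe the horizon, consider the geodesic rays $\sigma_\pm(s)=(s,\vp_\infty,n_\pm)$ and their Busemann functions
\[
b_\pm(x)=\lim_{s\to\infty}\big(d(x,\sigma_\pm(s))-s\big).
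\]
These are convex and $C^1$, with $|\nabla b_\pm|=1$. On the totally geodesic product $\mathcal F_\pm=\R\times\cS\times\{n_\pm\}$ we have $b_\pm=-u$ and $\nabla b_\pm=-\pa_u$. Busemann functions of asymptotic rays differ by a constant, so $b_\pm$ do not depend on $\vp_\infty$. Set
\[
\cB=b_++b_-,\qquad A_0(q,J)=\pi\exp\Big(\inf_{\cN}\cB\Big)\in[0,\infty).
\]
An \emph{attractor} is a harmonic map $\Psi=\Psi(\theta)$ at bounded distance from $\Phi_0|_{r=1}$. Let $A(r)$ be the $\mathbf g$-area of the coordinate sphere of radius $r$ in a slice $\tau=\mathrm{const}$.

\begin{thm}\label{thm2}
Assume \eqref{H}, and let $\Phi$ be the extremal solution with data $(q,J,\vp_\infty)$. Then
\[
\lim_{r\to0}A(r)=A_0(q,J),
\]
independently of $\vp_\infty$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The infimum of $\cB$ is attained. Then $\Phi(\va x)$ converges to an attractor $\Psi$ as $\va\to0$, smoothly in the regular variables. The near horizon limit of $(\mathbf g,\vp,\mathbf F)$ exists, and the limit metric is
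\[
e^{2\bar U}\Big[-r^2d\tau^2+\Big(\frac{A_0}{4\pi}\Big)^2\Big(\frac{dr^2}{r^2}+d\theta^2\Big)\Big]+e^{-2\bar U}\sin^2\theta\,(d\phi+kr\,d\tau)^2,
\]
where $\bar U=u(\Psi)+\ln\sin\theta$ and $k$ is a constant.
\item[(ii)] The infimum is finite and not attained. Then $A_0>0$, and $\max_{|x|=r}d_{\cS}(\vp,\vp_\infty)\to\infty$ as $r\to0$.
\item[(iii)] The infimum is $-\infty$, and $A(r)\to0$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)} there is no attractor.
\end{thm}

The attractor in (i) may depend on $\vp_\infty$, in agreement with the flat directions found in \cite{AGJST}. We make no claim about extending the spacetime across the horizon. Smooth extensions are not expected in general \cite{HKS,HRS}.

Einstein-Maxwell-dilaton theory has Lagrangian $R-2|d\vp|^2-e^{-2\gamma\vp}F^2$. Writing $\zeta=(\chi,\psi)$, its target metric is
\begin{equation}\label{EMD}
h=du^2+d\vp^2+e^{2u+2\gamma\vp}d\chi^2+e^{2u-2\gamma\vp}d\psi^2+e^{4u}(dv+\chi\,d\psi-\psi\,d\chi)^2,
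\end{equation}
and $q=(Q,P)$ consists of the electric and magnetic charges.

\begin{thm}\label{thm3}
Let $0<\gamma^2<3$. The alternatives of Theorem \ref{thm2} occur as follows.
\begin{enumerate}
\item[(a)] If $QP\ne0$ and $|J|\neq|QP|$, then \textup{(i)} holds.
\item[(b)] If $|J|=|QP|\ne0$, then \textup{(i)} holds for $\gamma^2<1$, \textup{(ii)} holds with $A_0=8\pi|J|$ for $\gamma^2=1$, and \textup{(iii)} holds for $\gamma^2>1$.
\item[(c)] If $QP=0$, then $A_0=8\pi|J|$. For $J\neq0$, \textup{(i)} holds when $Q=P=0$ and \textup{(ii)} holds otherwise. For $J=0$, \textup{(iii)} holds.
\end{enumerate}
\end{thm}

Thus generic rotating dyons exist and flow to an attractor. On the other hand, no extremal solution with $J\ne0$ and purely electric charge $Q\ne0$ has a bounded dilaton, however small $Q$ may be.

The proof of Theorem \ref{thm2} can be summarized as follows. As in \cite{HKWX1}, we regard $\Phi$ as a path of maps on the sphere, parameterized by $t=-\ln r$, along which a renormalized energy is essentially monotone. In place of the {\L}ojasiewicz-Simon inequality used there, we exploit the convexity of this energy, as is done for gradient flows of convex functions \cite{Br}. This requires no compactness, and shows that the energy tends to $\inf\cB$. The equations \eqref{quad} then convert energy into area. The relation between horizon area and renormalized geodesic length appears in work on area inequalities \cite{GJR}, and the three alternatives parallel the notions of stability for sums of Busemann functions in \cite{KLM}.

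The paper is organized as follows. Section \ref{sec:reg} treats regularity at the axis, and Section \ref{sec:ex} contains the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Sections \ref{sec:area} and \ref{sec:nhg}, and Theorem \ref{thm3} in Section \ref{sec:emd}.

\section{Regularity and Uniform Estimates Near the Axis}\label{sec:reg}

We shall use three standard facts. The first two rely on \eqref{H}.
\begin{enumerate}
\item[(F1)] For smooth maps into $\cN$ we have $\Delta d(\Phi_1,\Phi_2)\ge-|\Delta\Phi_1|-|\Delta\Phi_2|$ weakly \cite{SY,We2}. A Jacobi field $V$ along a harmonic map satisfies $\Delta|V|^2\ge2|DV|^2$.
\item[(F2)] The Dirichlet problem for harmonic maps into $\cN$ is uniquely solvable on smooth bounded domains \cite{HKW}. A harmonic map from $B_R$ into a ball of radius $\Lambda$ satisfies $|d\Phi|\le C(\Lambda)/R$ on $B_{R/2}$ \cite{Ch}.
\item[(F3)] A locally bounded function that is subharmonic off $\Gamma$ extends subharmonically across $\Gamma$. A nonnegative subharmonic function on $B_R\setminus\{0\}$ that is $o(1/r)$ is bounded by its supremum on $\pa B_R$.
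\end{enumerate}

For real and complex hyperbolic targets, axis regularity is due to Weinstein \cite{We1}, Li-Tian \cite{LT} and Nguyen \cite{Ng}. These results do not cover \eqref{target}, so we give a proof. Its last step follows the dimensional lifting in \cite[Section 3]{HKWX2}. For $c=(c_1,c_2)\in\R\times\cS$, let $\Theta_c=(c_1-\ln\rho,c_2,0,0)$. These maps are harmonic. Fix $o\in\cS$, and write $\Theta=\Theta_{(0,o)}$.

\begin{prop}\label{prop:reg}
Let $\Phi$ be an axisymmetric harmonic map on $B_2\setminus\Gamma$ with $d(\Phi,\Theta)\le\Lambda$. Then $U,\vp,\hat\zeta,\hat v$ extend smoothly across $\Gamma$. Their $C^k(B_1)$-norms are bounded in terms of $k$, $\Lambda$, $o$ and $h$.
\end{prop}

\begin{proof}
Set $Y=(\zeta/\rho,v/\rho^2)$ and $W=(U,\vp,Y)$. The dilation by $\rho(x)$ takes $\Phi(x)$ to $W(x)$ and $\Theta_c(x)$ to $(c,0)$. Hence $W$ takes values in a fixed compact set, and $d(\Phi,\Theta_c)$ is comparable to $|W-(c,0)|$ for bounded $c$. By (F2) and linear elliptic estimates for the difference of two solutions,
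\begin{equation}\label{whitney}
\rho(x)|\nabla W(x)|\le C\sup_{B_{\rho(x)/2}(x)}d(\Phi,\Theta_c).
\end{equation}
It suffices to work near a point $x_0\in\Gamma\cap\overline B_1$. Balls will be shrunk without comment.

\emph{Step 1. Small oscillation.} Let
\[
e'=|\nabla U|^2+|\nabla\vp|^2+e^{2u}M(\nabla\zeta,\nabla\zeta)+e^{4u}|Dv|^2 .
\]
By \eqref{HM} and the convexity of $d_\cS(\cdot,o)^2$, the bounded function $G=C_1U+U^2+d_\cS(\vp,o)^2$ satisfies $\Delta G\ge e'$ for large $C_1$. By (F3) and the Riesz representation formula,
\[
\int_{B_{1/2}(x_0)}\frac{e'}{|x-x_0|}\,dx\le C .
\]
Thus for any $\va>0$ there is a radius $R$, bounded below in terms of $\va$ and $C$, such that $R^{-1}\int_{B_R(x_0)}e'\le\va^2$.

Both $\zeta$ and $v$ vanish on $\Gamma$, while $|\nabla\zeta|\le C\rho\sqrt{e'}$ and $|\nabla v|\le C\rho^2\sqrt{e'}$. Integrating from the axis gives $|Y|^2\le C\int_0^\rho e'\rho'\,d\rho'$. Let $c$ be the average of $(U,\vp)$ over $B_R(x_0)$. Together with the Poincar\'e inequality, this bound on $Y$ yields
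\[
R^{-3}\int_{B_R(x_0)}d(\Phi,\Theta_c)^2\le CR^{-1}\int_{B_R(x_0)}e'\le C\va^2 .
\]
The integrand on the left is subharmonic, so $d(\Phi,\Theta_c)\le C\va$ on $B_{R/2}(x_0)$. After a rescaling and a dilation, \eqref{whitney} allows us to assume that
\[
|W-(c,0)|+\rho|\nabla W|\le C\va\quad\text{on }B_2 .
\]

\emph{Step 2. Decay of $Y$.} The last two equations of \eqref{HM} now read
\[
\Delta\zeta-\frac2\rho\zeta_\rho=O\Big(\frac{\va|\nabla\zeta|}{\rho}\Big),\qquad
\Delta v-\frac4\rho v_\rho=O\Big(\frac{\va|\nabla v|}{\rho}+\va|\nabla\zeta|\Big).
\]
Equivalently, with $D_0=\operatorname{diag}(1,\dots,1,4)$,
\begin{equation}\label{Yeq}
\Delta Y=\rho^{-2}D_0Y+O(\va)\big(\rho^{-1}|\nabla Y|+\rho^{-2}|Y|\big).
\end{equation}
It follows that $\frac12\Delta|Y|^2\ge(1-\va')(|\nabla Y|^2+\rho^{-2}|Y|^2)$ with $\va'=C\va$. Put $p=1+\va'$ and $\nu^2=1-\va'^2$. Since $|\nabla|Y||\le|\nabla Y|$, we find that
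\[
\Delta|Y|^p\ge\nu^2\rho^{-2}|Y|^p\quad\text{where }Y\neq0 .
\]
For $\nu>1/2$ and $\delta>0$, the function $\rho^\nu-\rho^{\nu+1}+(z-z_0)^2-\delta\ln\rho$ is a supersolution of this equation on $\{0<\rho<\frac12,\ |z-z_0|<\frac12\}$. It is at least $\frac14$ on the outer boundary and tends to infinity at the axis. We apply the maximum principle, let $\delta\to0$, and set $z=z_0$, to obtain $|Y|^p\le C\rho^\nu$. Fix $\va$ so small that $\nu/p\ge9/10$. Then interior estimates for \eqref{Yeq} give
\begin{equation}\label{Ydecay}
|Y|+\rho|\nabla Y|\le C\rho^{9/10}.
\end{equation}

The right-hand sides of the first two equations of \eqref{HM} are therefore $O(\rho^{-1/5})$, and lie in $L^6$. The pair $(U,\vp)$ has finite energy and small oscillation, and solves these equations weakly across $\Gamma$. The regularity theory for systems with quadratic growth \cite[Chapter VI]{Gq} shows that $(U,\vp)\in W^{2,6}\subset C^{1,1/2}$. By axisymmetry, $U_\rho$ and $\vp_\rho$ are $O(\rho^{1/2})$.

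\emph{Step 3. Higher regularity.} Let $\Delta_{m+1}=\pa_\rho^2+(m-1)\rho^{-1}\pa_\rho+\pa_z^2$ be the Laplacian on axisymmetric functions on $\R^m\times\R$. Set
\[
a=2\nabla U+M^{-1}\nabla M,\qquad g=\nabla\hat v+\Omega(\hat\zeta,\nabla\hat\zeta),
\]
and denote their $\rho$-components by $a_\rho$ and $g_\rho$. Substitution in \eqref{HM} gives
\begin{align}
\Delta_5\hat\zeta&=-a\cdot\nabla\hat\zeta-\frac{2a_\rho}\rho\hat\zeta
+2e^{2U}M^{-1}\Omega\big(\rho^2g\cdot\nabla\hat\zeta+2\rho g_\rho\hat\zeta+4\rho\hat v\hat\zeta_\rho+8\hat v\hat\zeta\big),\label{lift1}\\
\Delta_7\hat v&=-4\nabla U\cdot g-\frac{16U_\rho}\rho\hat v-\Omega(\hat\zeta,\Delta_5\hat\zeta)+\frac2\rho\Omega(\hat\zeta,\hat\zeta_\rho).\label{lift2}
\end{align}
By \eqref{Ydecay}, we have $|\hat\zeta|+\rho|\nabla\hat\zeta|\le C\rho^{-1/10}$ and $|\hat v|+\rho|\nabla\hat v|\le C\rho^{-11/10}$. The axis has codimension $4$ in $\R^5$ and $6$ in $\R^7$, so both equations hold across it in the sense of distributions.

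If $|\Delta_{m+1}f|\le C\rho^{-b}$, then estimates for the Newtonian potential give $|\nabla f|\le C\rho^{1-b}$ when $1<b<m$, and $f\in C^{1,1/2}$ when $b=1/2$. We apply this five times.
\begin{itemize}
\item In \eqref{lift1} with $b=6/5$. Thus $\nabla\hat\zeta=O(\rho^{-1/5})$ and $\hat\zeta$ is bounded.
\item In \eqref{lift2} with $b=21/10$, and then with $b=6/5$. Thus $\nabla\hat v=O(\rho^{-1/5})$ and $\hat v$ is bounded.
\item In \eqref{lift1} with $b=1/2$, and then in \eqref{lift2} with $b=1/2$. Thus $\hat\zeta,\hat v\in C^{1,1/2}$.
\end{itemize}
For axisymmetric functions, membership in $C^{j,1/2}$ does not depend on $m$, and $\rho^{-1}\pa_\rho$ maps $C^{j+2,1/2}$ to $C^{j,1/2}$; see \cite[Lemma 3.1]{HKWX2}. Suppose that all regular variables lie in $C^{j+1,1/2}$. Then the right-hand sides of the equations for $U$ and $\vp$ lie in $C^{j,1/2}$, and Schauder estimates give $U,\vp\in C^{j+2,1/2}$. Next \eqref{lift1} gives $\hat\zeta\in C^{j+2,1/2}$, and then \eqref{lift2} gives $\hat v\in C^{j+2,1/2}$. Induction completes the proof. Each estimate depends only on the stated quantities.
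\end{proof}

\section{Existence and Asymptotic Flatness}\label{sec:ex}

We use Weinstein's barrier method \cite{We2}, with a barrier that is allowed to be unbounded at the horizon.

\begin{proof}[Proof of Theorem \ref{thm1}]
Where $\eta$ is constant, $|\Delta\Phi_0|=|\Delta u_0|$. For $r\le1$ the map $\Phi_0$ depends only on $\theta$. For $r\ge2$ we have $\Delta u_0=0$, and $e^{u_0}\le C/r$ on the support of $\eta'$. Hence
\[
|\Delta\Phi_0|\le\frac{C}{r^2(1+r)}=-\Delta\omega,\qquad \omega(r)=C\int_r^\infty\frac{\ln(1+y)}{y^2}\,dy .
\]
Exhaust $\R^3\setminus\Gamma$ by smooth bounded axisymmetric domains, and solve the Dirichlet problem on each with boundary values $\Phi_0$. The solutions are axisymmetric by uniqueness, and lie within distance $\omega$ of $\Phi_0$ by (F1). By (F2), a subsequence converges to a harmonic map $\Phi$ with
\begin{equation}\label{growth}
d(\Phi,\Phi_0)\le\omega,\qquad\omega=O(|\ln r|)\ \text{ as }r\to0,\qquad\omega=O(r^{-1}\ln r)\ \text{ as }r\to\infty .
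\end{equation}
Proposition \ref{prop:reg} shows that $\Phi$ is regular, so it is an extremal solution. The distance between two extremal solutions is subharmonic on $\R^3\setminus\{0\}$, and it vanishes by \eqref{class} and (F3).

We turn to the spacetime. In regular variables, \eqref{quad} shows that $w_\rho/\rho$, $w_z$, $\alpha_\rho/\rho$ and $\alpha_z/\rho^2$ are smooth across $\Gamma_\pm$. So $w$ and $\alpha$ are smooth, and $\alpha$ is constant on each of $\Gamma_\pm$. The form \eqref{field} is smooth as well.

To study infinity, translate $n_+$ to the origin, and let $\Phi^R$ be the map $x\mapsto\Phi(Rx)$ followed by the dilation by $R$. Take $o=\vp_\infty$. On $\{\frac14<r<4,\ \theta<\frac{3\pi}4\}$, \eqref{growth} gives $d(\Phi^R,\Theta)=O(R^{-1}\ln R)$. The regular variables of $\Phi^R$ are locally bounded in every $C^k$ by Proposition \ref{prop:reg}, and differ from those of $\Theta$ by $O(R^{-1}\ln^2R)$ in $L^1$. By interpolation, they differ by $O(R^{-\beta})$ in $C^k$, for all $k$ and $\beta<1$. The same argument applies near $\Gamma_-$.

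The functions $Rw(Rx)$ and $\alpha(Rx)$ solve \eqref{quad} for $\Phi^R$, so their gradients are $O(R^{-\beta})$ in every $C^k$. Summing over dyadic annuli, we see that $w$ and $\alpha$ have limits at infinity, which we normalize to be zero. Then $w=O(r^{-1-\beta})$, $\alpha=O(r^{-\beta})$, and
\begin{equation}\label{alpha0}
\alpha=0\quad\text{on }\Gamma_+\cup\Gamma_- .
\end{equation}
Consequently $\alpha/\rho^2$ is smooth, and \eqref{metric} is smooth across $\Gamma_\pm$. The stated decay follows from \eqref{metric} and \eqref{field}.
\end{proof}

\section{Convergence: The Horizon Area}\label{sec:area}

Let $\Phi$ be an extremal solution. Introduce the coordinates $t=-\ln r>0$ and $s=\ln\tan(\theta/2)$, so that $\sin\theta=1/\cosh s$ and $d\theta=\sin\theta\,ds$. The harmonic map equation becomes
\begin{equation}\label{cyl}
D_s\Phi_s+\sin^2\theta\,(D_t\Phi_t-\Phi_t)=0 .
\end{equation}
Set $\bar U=u+\ln\sin\theta$, and let $\bar U_\pm(t)$ be its values on $\Gamma_\pm$. Regularity implies that as $s\to\mp\infty$, locally uniformly in $t$,
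\[
u=|s|-\ln2+\bar U_\pm+o(1),\quad d(\Phi,\mathcal F_\pm)\to0,\quad|\Phi_s\pm\pa_u|\to0,\quad|\Phi_s|^2-1=O(\sin^2\theta).
\]
The dilations centered at $n_\pm$ preserve $\pa_u$ and $\nabla b_\pm$, and move these parts of the curve $\Phi(t,\cdot)$ into a compact set. Therefore
\begin{equation}\label{ends}
b_\pm(\Phi)=-|s|+\ln2-\bar U_\pm+o(1),\qquad|\Phi_s\mp\nabla b_\pm|\to0 .
\end{equation}
Define
\begin{gather*}
E(t)=\frac12\int_\R(|\Phi_s|^2-1)\,ds+\ln4-\bar U_+-\bar U_-,\qquad K(t)=\frac12\int_0^\pi|\Phi_t|^2\sin\theta\,d\theta,\\
\mu(t)=\sup_\theta|\Phi_t|,\qquad \Xi(t)=\mu(t)+\Big(\int_0^\pi|D_t\Phi_t-\Phi_t|^2\sin\theta\,d\theta\Big)^{1/2}.
\end{gather*}
We first control the radial derivatives. No bound on the position of $\Phi$ beyond \eqref{growth} is needed.

\begin{lem}\label{lem:speed}
The function $\mu$ is nonincreasing, and $\int_t^{t+1}\Xi^2\le C\int_{t-1}^{t+2}K$ for $t>1$.
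\end{lem}

\begin{proof}
For $\delta>0$ the function $d(\Phi(e^{-\delta}x),\Phi(x))$ is subharmonic on $\R^3\setminus\{0\}$, and is $O(|\ln r|)$ near the origin by \eqref{growth}. By (F3), its supremum over the sphere of radius $r$ is nondecreasing in $r$. Dividing by $\delta$ and letting $\delta\to0$ proves the first claim.

Next, $\Phi_t$ is a Jacobi field, and $|\Phi_t|^2$ is smooth on $\R^3\setminus\{0\}$ by regularity. By (F1),
\[
(\pa_t^2-\pa_t+\Delta_{\mathbb S^2})|\Phi_t|^2\ge2|D_t\Phi_t|^2 .
\]
The mean value inequality bounds $\mu^2$ on $[t,t+1]$ by $C\int_{t-1}^{t+2}K$. Integrating against a cutoff function in $t$ bounds the integral of $|D_t\Phi_t|^2$ by the same quantity.
\end{proof}

The next result is the main step. Identity \eqref{mono} is the counterpart of \cite[Proposition 5.1]{HKWX1}.

\begin{prop}\label{prop:energy}
For all $t$ and $s$ we have $\cB(\Phi(t,s))\le E(t)$, and $E(t)\to\inf\cB$ as $t\to\infty$. If the infimum is finite, then $\int^\infty K<\infty$ and $\mu(t)\to0$.
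\end{prop}

\begin{proof}
The functions $b_\pm$ are 1-Lipschitz, and $|\Phi_s|\le1+\frac12(|\Phi_s|^2-1)$. Hence for $L>|s|$,
\[
\cB(\Phi(t,s))\le b_+(\Phi(t,-L))+b_-(\Phi(t,L))+2L+\frac12\int_{-L}^L(|\Phi_s|^2-1)\,ds .
\]
By \eqref{ends}, the right-hand side tends to $E(t)$ as $L\to\infty$. This is the first claim.

Differentiate $E$ and integrate by parts. The boundary term $[\la\Phi_s,\Phi_t\ra]_{-\infty}^{\infty}$ equals $\bar U_+'+\bar U_-'$, so \eqref{cyl} gives
\begin{equation}\label{mono}
(E-K)'=-2K .
\end{equation}

Now fix $x\in\cN$. Let $c(s)$ be the unit speed curve with $c(0)=x$ that consists of the ray asymptotic to $\sigma_+$ for $s\le0$ and the ray asymptotic to $\sigma_-$ for $s\geq0$. It lies at bounded distance from $\Phi_0|_{r=1}$. Set
\[
V=-\exp_\Phi^{-1}c,\qquad m(t)=\frac12\int_0^\pi d(\Phi,c)^2\sin\theta\,d\theta .
\]
Then $m=O(t^2)$ by \eqref{growth}. Since $d(\cdot,c(s))^2$ is convex,
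\[
m''-m'\ge\int_0^\pi\la D_t\Phi_t-\Phi_t,V\ra\sin\theta\,d\theta .
\]
Differentiation under the integral is justified by regularity, again using dilations near the poles. The energy of curves is convex along the geodesic homotopy from $\Phi(t,\cdot)$ to $c$. Together with \eqref{cyl}, this gives
\begin{align*}
\frac12\int_{-L}^L(|\Phi_s|^2-1)\,ds&\le\int_{-L}^L\la\Phi_s,D_sV\ra\,ds\\
&=\big[\la\Phi_s,V\ra\big]_{-L}^L+\int_{-L}^L\la D_t\Phi_t-\Phi_t,V\ra\sin^2\theta\,ds .
\end{align*}
Convexity of $b_\pm$ implies that $-\la\nabla b_\pm,V\ra\le b_\pm(c)-b_\pm(\Phi)$. Moreover $b_\pm(c(\mp L))=b_\pm(x)-L$, and $V$ is bounded in $s$. So by \eqref{ends} the boundary term is at most $\cB(x)+\bar U_++\bar U_--\ln4+o(1)$. Letting $L\to\infty$, we obtain
\begin{equation}\label{evi}
E(t)-\cB(x)\le m''-m' .
\end{equation}

Suppose that $E\ge\cB(x)+\delta$ for all large $t$, with $\delta>0$. Then $e^{-t}(m'+\delta)$ is eventually nondecreasing by \eqref{evi}. If it becomes positive, then $m$ grows exponentially. If it does not, then $m'\le-\delta$ and $m$ becomes negative. Both are impossible. Since $x$ was arbitrary, $\liminf E\le\inf\cB$.

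By Lemma \ref{lem:speed}, $K$ is bounded. If $\inf\cB=-\infty$, then the monotonicity of $E-K$ gives $E\to-\infty$. If $\inf\cB$ is finite, then $E-K$ is bounded below, so it converges and $\int^\infty K<\infty$. Lemma \ref{lem:speed} then gives $\mu\to0$ and $K\to0$. Hence $E$ converges, and its limit must be $\inf\cB$.
\end{proof}

By \eqref{metric}, the area of a coordinate sphere is
\[
A=2\pi\int_0^\pi e^{\lambda}\sin\theta\,d\theta,\qquad\lambda=\alpha-2\bar U .
\]

\begin{prop}\label{prop:area}
As $t\to\infty$ we have $\lambda+\ln4\to\inf\cB$, uniformly in $\theta$. In particular $A(r)\to A_0$.
\end{prop}

\begin{proof}
Equation \eqref{cyl} gives $\big|\pa_\theta|\Phi_s|\big|\le\sin\theta\,|D_t\Phi_t-\Phi_t|$. Since $|\Phi_s|\to1$ at both poles, the Cauchy-Schwarz inequality yields
\begin{equation}\label{unit}
\big||\Phi_s|-1\big|\le C\,\Xi\sin\theta .
\end{equation}
In the present coordinates, the equations \eqref{quad} for $\alpha$ take the form
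\begin{align*}
\lambda_\theta&=\cot\theta\,(|\Phi_s|^2-1)-\sin\theta\cos\theta\,|\Phi_t|^2-2\sin\theta\,\la\Phi_t,\Phi_s\ra,\\
\lambda_t&=|\Phi_s|^2-1-\sin^2\theta\,|\Phi_t|^2+2\cos\theta\,\la\Phi_t,\Phi_s\ra .
\end{align*}
Thus $|\lambda_\theta|+|\lambda_t|\le C(\Xi+\Xi^2)$. By \eqref{alpha0}, $\lambda=-2\bar U_\pm$ on $\Gamma_\pm$. The definition of $E$ and \eqref{unit} then give $|\lambda+\ln4-E|\le C(\Xi+\Xi^2)$. Averaging in $t$, we find that
\[
\sup_\theta\Big|\lambda(t,\theta)+\ln4-\int_t^{t+1}E\Big|\le C\int_t^{t+1}(\Xi+\Xi^2).
\]
By Lemma \ref{lem:speed} the right-hand side is bounded, and it tends to zero when $\inf\cB$ is finite. In both cases the result follows from Proposition \ref{prop:energy}.
\end{proof}

\section{Convergence: Near Horizon Geometry}\label{sec:nhg}

We first identify the possible tangent maps.

\begin{lem}\label{lem:attr}
An attractor exists if and only if $\cB$ attains its infimum. Every point of an attractor minimizes $\cB$.
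\end{lem}

\begin{proof}
By \eqref{cyl}, an attractor is a geodesic in the parameter $s$. Since $-\ln\sin\theta=|s|+O(1)$, a geodesic is at bounded distance from $\Phi_0|_{r=1}$ exactly when it has unit speed and is asymptotic to $\sigma_\pm$ as $s\to\mp\infty$. Along such a line $\nabla b_+=-\nabla b_-$, so its points minimize the convex function $\cB$. Conversely, at a minimum point the rays asymptotic to $\sigma_+$ and $\sigma_-$ have opposite directions, and they form such a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The limit of the area, and with it (iii), is given by Proposition \ref{prop:area}. The last assertion of the theorem is Lemma \ref{lem:attr}.

\emph{Case} (i). Let $\Psi_0$ be any attractor. By \eqref{growth} and (F3), the subharmonic function $d(\Phi,\Psi_0)$ is bounded on $B_1\setminus\{0\}$. By Proposition \ref{prop:reg} and (F2), the maps $\Phi(\va x)$ are precompact in the smooth topology of the regular variables, on compact subsets of $\R^3\setminus\{0\}$. Let $\Psi$ be the limit along a sequence $\va_j\to0$. Since $\mu\to0$, it is independent of $t$, and so it is an attractor. By (F3), $\sup_{|x|=r}d(\Phi,\Psi)$ is nondecreasing in $r$. It tends to zero along $r=\va_j$, and therefore as $r\to0$. Hence the whole family $\Phi(\va x)$ converges smoothly to $\Psi$.

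By \eqref{quad} and \eqref{alpha0}, $\alpha(\va x)$ also converges smoothly. Its limit is $2\bar U+\ln(A_0/4\pi)$, by Proposition \ref{prop:area}. Furthermore,
\[
w_r=-2e^{4u}(Dv)_s,\qquad r^{-1}w_\theta=-2\sin\theta\,e^{4u}(Dv)_t .
\]
Along $\Psi$ the first expression is a constant $k$, by the last equation of \eqref{HM}, and the second vanishes. So $w$ has a limit $w_0$ at the origin, and $\va^{-1}(w(\va x)-w_0)\to kr$ smoothly. Substitute
\[
r\mapsto\va r,\qquad\tau\mapsto\tau/\va,\qquad\phi\mapsto\phi-w_0\tau/\va
\]
in \eqref{metric} and \eqref{field}, and let $\va\to0$. All fields converge smoothly, and the metric has the stated limit.

\emph{Case} (ii). Note that $n_+\ne n_-$, since otherwise $\cB=-2u$ on $\mathcal F_+$ is unbounded below. Suppose that $\vp(t_j,\cdot)$ is uniformly bounded along a sequence $t_j\to\infty$. By Lemma \ref{lem:speed} and Proposition \ref{prop:energy}, we may move each $t_j$ by at most $1$ and assume also that $\Xi(t_j)\to0$. On these slices, $\bar U_\pm=-\lambda/2$ is bounded by Proposition \ref{prop:area}, and $\int\big||\Phi_s|-1\big|\,ds\le C$ by \eqref{unit}. Since $|u_s|\le|\Phi_s|$, we obtain
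\[
u(s)\ge|s|-C,\qquad u(s)\ge u(0)-|s|-C .
\]
In particular $u(0)\ge-C$, and $u(s)\ge\frac12|s|+\frac14u(0)-C$.

As $\vp$ is bounded, we have $|\zeta_s|\le Ce^{-u}$ and $|v_s|\le C(e^{-2u}+|\zeta|e^{-u})$. So the total variation of $(\zeta,v)$ along the slice is at most $Ce^{-u(0)/4}$. This variation is at least $|n_+-n_-|>0$, and hence $u(0)$ is bounded above. It follows that the points $\Phi(t_j,0)$ remain in a compact set. By Proposition \ref{prop:energy}, any limit point minimizes $\cB$, which is a contradiction.
\end{proof}

\section{Singular Harmonic Maps on the Sphere in Dilaton Gravity}\label{sec:emd}

It remains to study $\cB$ for the metric \eqref{EMD}. Besides translations and dilations, this metric is invariant under the \emph{shifts}
\[
(\vp,\chi,\psi)\mapsto(\vp+c,e^{-\gamma c}\chi,e^{\gamma c}\psi),
\]
under the sign changes of $(\chi,v)$ and of $(\psi,v)$, and under the \emph{swap} $(\vp,\chi,\psi,v)\mapsto(-\vp,\psi,\chi,-v)$. These isometries preserve $u$. They therefore carry $b_\pm$ to the corresponding functions for the transformed charges.

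We do not have formulas for $b_\pm$, but we can bound them from below. Translate $n_\pm$ to the origin, so that the new coordinates are
\[
\tilde\chi=\chi\mp Q,\qquad\tilde\psi=\psi\mp P,\qquad\tilde v=v\mp2J\pm(Q\psi-P\chi).
\]
Set $X=e^{u+\gamma\vp}\tilde\chi$, $Y=e^{u-\gamma\vp}\tilde\psi$ and $Z=e^{2u}\tilde v$. Define vectors in $\R^3$ by
\[
\mathbf a=e^{-u}\big(1,\ 2Y,\ 2(Z+XY)\big),\qquad\mathbf b=e^{-u}\big(-2(Z-XY),\ -2X,\ 1\big),
\]
and functions
\begin{gather*}
f=\tfrac12\ln\big(|\mathbf a||\mathbf b|\big),\qquad
f_1=-u+\frac{\ln\big(1+(1+\gamma^2)X^2\big)}{1+\gamma^2},\\
f_2=-u+\tfrac12\ln\big(1+2X^2+2Y^2+4Z^2\big).
\end{gather*}
A subscript $\pm$ on $f$, $\mathbf a$, $\mathbf b$ indicates which point was translated. The function $f$ is modeled on a Busemann function of $SL(3,\R)/SO(3)$, the target for $\gamma^2=3$. Comparison with that case is also the basis of \cite{Y2}.

\begin{lem}\label{lem:calib}
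Let $b$ be $b_+$ or $b_-$, and let $0<\gamma^2<3$.
\begin{enumerate}
\item[(1)] We have $b\ge f$. At any point where $b=f$, we have $\pa_\vp b=0$.
\item[(2)] We have $b\ge f_1$, with equality on $\{\tilde\psi=\tilde v=0\}$.
\item[(3)] If $\gamma^2\le1$, then $b\ge f_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of $f,f_1,f_2$ equals $-s$ at $\sigma_\pm(s)$, so it lies below $b$ provided that it is 1-Lipschitz. An orthonormal frame of $h$ acts on functions of $(u,X,Y,Z)$ by
\begin{gather*}
e_u=\pa_u+X\pa_X+Y\pa_Y+2Z\pa_Z,\qquad e_\vp=\gamma(X\pa_X-Y\pa_Y),\\
e_X=\pa_X+Y\pa_Z,\qquad e_Y=\pa_Y-X\pa_Z,\qquad e_Z=\pa_Z .
\end{gather*}

Let $T=\mathbf a\mathbf a^\top/|\mathbf a|^2-\mathbf b\mathbf b^\top/|\mathbf b|^2$, with indices $0,1,2$. Differentiation gives
\[
e_uf=\tfrac12(T_{22}-T_{00}),\quad e_\vp f=-\tfrac\gamma2T_{11},\quad e_Xf=T_{12},\quad e_Yf=T_{01},\quad e_Zf=T_{02}.
\]
We have $\operatorname{tr}T=0$, and $\operatorname{tr}T^2=2$ because $\mathbf a\cdot\mathbf b=0$. Hence
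\[
|\nabla f|^2=1-\tfrac14(3-\gamma^2)T_{11}^2\le1 .
\]
Where $b=f$ the two gradients agree, so $|\nabla f|=1$. Then $T_{11}=0$ and $\pa_\vp b=e_\vp f=0$. This proves (1).

With $p=1+(1+\gamma^2)X^2$, the nonzero components of $\nabla f_1$ are $2X^2/p-1$, $2\gamma X^2/p$ and $2X/p$. Thus $|\nabla f_1|=1$. The submanifold $\{\tilde\psi=\tilde v=0\}$ contains the ray $\sigma_\pm$. In the coordinates $y_1=(u+\gamma\vp)/\kappa$ and $y_2=(\gamma u-\vp)/\kappa$, where $\kappa^2=1+\gamma^2$, its induced metric is the product $dy_1^2+e^{2\kappa y_1}d\tilde\chi^2+dy_2^2$. The intrinsic Busemann function of the ray is therefore
\[
\kappa^{-2}\ln\big(e^{-\kappa y_1}+\kappa^2e^{\kappa y_1}\tilde\chi^2\big)-\gamma y_2/\kappa=f_1 .
\]
It dominates $b$, which proves (2).

Finally,
\[
|\nabla f_2|^2=\frac{(1+4Z^2)^2+4(1+4Z^2)(X^2+Y^2)+4\gamma^2(X^2-Y^2)^2}{(1+2X^2+2Y^2+4Z^2)^2},
\]
and this is at most $1$ when $\gamma^2\le1$.
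\end{proof}

Direct substitution shows that $\mathbf a_+\cdot\mathbf b_-=8(QP-J)$ and $\mathbf a_-\cdot\mathbf b_+=8(QP+J)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{lower}
\cB\ge f_++f_-\ge\ln\Big(8\sqrt{|J^2-Q^2P^2|}\Big),
\end{equation}
in agreement with the area inequality of \cite{Y2}.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Part} (c). Using the swap, we may assume that $P=0$. If also $Q=0$, then the formula for Busemann functions on the totally geodesic hyperbolic plane $\{\vp=\chi=\psi=0\}$ gives
\[
\cB(u,0,0,0,0)=\ln(e^{-2u}+16J^2e^{2u}).
\]
This has infimum $\ln(8|J|)$, which is attained when $J\ne0$. For general $Q$, a shift shows that $\cB(u,\vp,0,0,0)$ equals the value at $(u,0,0,0,0)$ of the function $\cB$ for the charge $e^{\gamma\vp}Q$. That value depends continuously on the charge, because $b_\pm$ are translates of a fixed continuous function. Letting $\gamma\vp\to-\infty$ gives $\inf\cB\le\ln(8|J|)$. Together with \eqref{lower}, this proves that $A_0=8\pi|J|$.

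Now let $Q\ne0$ and $J\ne0$, and suppose that an attractor $\Psi$ exists. Equality holds in \eqref{lower} along $\Psi$, so $b_+=f_+$ there. Since $\Psi_s=\nabla b_+$, Lemma \ref{lem:calib}(1) shows that $\vp$ is constant on $\Psi$. The geodesic equation for $\vp$ then gives
\[
e^{2\gamma\vp}\chi_s^2=e^{-2\gamma\vp}\psi_s^2 .
\]
The submanifolds $\{\zeta=\mathrm{const}\}$ are totally geodesic and $Q\ne0$, so $\zeta_s$ never vanishes. Therefore $\psi_s$ never vanishes, which contradicts $P=0$. Hence (ii) holds.

\emph{Part} (a). Using a shift, sign changes and the swap, we may assume that $Q=P>0$ and $J\ge0$. The isometric involution
\[
\iota(u,\vp,\chi,\psi,v)=(u,-\vp,-\psi,-\chi,-v)
\]
exchanges $b_+$ and $b_-$. By convexity, $\cB$ does not increase when $x$ is replaced by the midpoint of $x$ and $\iota x$. It therefore suffices to minimize $\cB=2b_+$ over the fixed set $\Sigma=\{\vp=v=0,\ \psi=-\chi\}$. On $\Sigma$,
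\begin{align*}
|\mathbf a_+|^2&=e^{-2u}+4(\chi+Q)^2+4e^{2u}p_1^2,& p_1&=(\chi+Q)^2-2(Q^2-J),\\
|\mathbf b_+|^2&=e^{-2u}+4(\chi-Q)^2+4e^{2u}p_2^2,& p_2&=(\chi-Q)^2-2(Q^2+J).
\end{align*}
Since $e^{-2u}+4e^{2u}p_i^2\ge4|p_i|$, we have $|\mathbf a_+|^2\ge8|Q^2-J|$ and $|\mathbf b_+|^2\ge8(Q^2+J)$.

Suppose that $J\ne Q^2$. On a sublevel set of $b_+$, both $|\mathbf a_+|$ and $|\mathbf b_+|$ are then bounded. This bounds $\chi$, $e^{-u}$ and $e^u(|p_1|+|p_2|)$. The polynomials $p_1$ and $p_2$ have no common zero, so $u$ is bounded as well. Thus $b_+$ is proper on $\Sigma$, and the infimum is attained.

\emph{Part} (b). We keep the normalization of part (a), now with $J=Q^2$. Consider a sequence in $\Sigma$ that leaves every compact set and along which $b_+$ is bounded above. As $|\mathbf b_+|\ge4Q$, the norm $|\mathbf a_+|$ is bounded, and hence $u\to\infty$ and $\chi\to-Q$. Along any sequence with these two properties,
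\begin{equation}\label{slope}
f_1=\frac{1-\gamma^2}{1+\gamma^2}\,u+\frac{\ln\big(4(1+\gamma^2)Q^2\big)}{1+\gamma^2}+o(1).
\end{equation}
If $\gamma^2<1$, this contradicts $b_+\ge f_1$. So $b_+$ is proper on $\Sigma$, and (i) holds.

On the line $\{\chi=-Q\}\subset\Sigma$ we have $\tilde\psi=\tilde v=0$, so $b_+=f_1$ there by Lemma \ref{lem:calib}(2). If $\gamma^2>1$, then \eqref{slope} shows that $\inf\cB=-\infty$, and (iii) holds.

If $\gamma^2=1$, then \eqref{slope} shows that $\inf\cB\le\ln(8Q^2)$. On the other hand, Lemma \ref{lem:calib}(3) gives, on $\Sigma$,
\begin{align*}
e^{\cB}\ge e^{2f_2}&=e^{-2u}+4\chi^2+4Q^2+16Q^2e^{2u}(\chi+Q)^2\\
&\ge4\chi^2+4Q^2+8Q(\chi+Q)=8Q^2+4(\chi+Q)^2 .
\end{align*}
The second inequality is strict when $\chi=-Q$, so $e^{\cB}>8Q^2$ everywhere on $\Sigma$. Therefore $A_0=8\pi Q^2=8\pi|J|$, the infimum is not attained, and (ii) holds.
\end{proof}

\end{document}
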